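\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\ta}{\mathtt{a}}
\newcommand{\tb}{\mathtt{b}}
\newcommand{\enc}{\mathrm{enc}}
\newcommand{\dec}{\mathrm{dec}}
\newcommand{\cC}{\mathcal{C}}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{example}{\par\medskip\noindent{\em Example:\ }}{\par\medskip}

\begin{document}

\title{On the Approximation Ratio of Grammars\\ without Run-Length Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The size $b$ of the smallest bidirectional scheme of a text of length $n$
measures how far it can be compressed by copying substrings. Navarro, Ochoa, and
Prezza proved that the Lempel-Ziv parse has $z=O(b\log(n/b))$ phrases, and asked
whether the same bound holds for the size $g$ of the smallest context-free
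grammar, which can exceed $z$ by a logarithmic factor. Their bound was later
extended to the smallest attractor size $\gamma=O(b)$ and to the substring
complexity $\delta\le\gamma$, but the bounds on $g$ kept a squared logarithm.
In this paper we prove that $g=O(\gamma\log(n/\gamma))$, and thus
$g=O(b\log(n/b))$. More precisely, on an alphabet of size $\sigma$,
\[
 g~=~O\left(\frac{\gamma}{\log(2\gamma/\delta)}\,
        \log\frac{n\log\sigma}{\delta\log n}\right),
\]
and a grammar of this size can be built in $O(n)$ expected time. We show that
this bound is tight over the whole range of $n$, $\sigma$, $\delta$, and
$\gamma$. It implies that $g=O(\delta\log^2(n/\delta)/\log\log(n/\delta))$, which
matches a known lower bound. We also show that the worst-case ratios $z/b$ and
$g/b$ are both $\Theta(\log\frac{n\log\sigma}{b\log n})$, over the whole range of
$n$, $\sigma$, and $b$. Our upper bound is obtained by charging the exponents of
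a run-length grammar to the rounds that its runs spend idle in a locally
consistent parsing. Our lower bound for $g$ is obtained from Toeplitz words.
\end{abstract}

\section{Introduction}

Highly repetitive texts are compressed by replacing substrings with references to
other occurrences of them, and the methods differ in which references they allow.
Bidirectional schemes \cite{SS82} allow any set of copies that can be decoded.
The Lempel-Ziv parse \cite{LZ76} copies only from the left. A context-free
grammar copies only whole strings that it has named before. The optimal sizes
under these three models are called $b$, $z$, and $g$, and they satisfy
$b\le z=O(g)$ \cite{Ryt03,CLLPPSS05}. Each restriction has its benefits: $z$ can
be computed in linear time, whereas computing $b$ is NP-hard \cite{Gal82}, and
grammars support direct access to the text in logarithmic time \cite{BLRSRW15}.
It is then natural to ask how much compression each restriction gives up.

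Navarro, Ochoa, and Prezza \cite{NOP21} answered this for Lempel-Ziv. They proved
that $z=O(b\log(n/b))$ on every text of length $n$, and that $z=\Omega(b\log n)$
on the Fibonacci words. Their proof builds a {\em run-length} grammar, in which a
rule $A\rightarrow B^k$ has constant size, and shows that the smallest one has
size $g_{rl}=O(b\log(n/b))$. For ordinary grammars they obtained
$g=O(b\log^2(n/b))$, and they left open whether $g=O(b\log(n/b))$.

Later work replaced $b$ by smaller measures. For the size $\gamma=O(b)$ of the
smallest string attractor \cite{KP18}, Christiansen et al.~\cite{CEKNP21} proved
that $g_{rl}=O(\gamma\log(n/\gamma))$. For the substring complexity
$\delta\le\gamma$, the bound $z=O(\delta\log(n/\delta))$ follows from a lemma of
Raskhodnikova et al.~\cite{RRRS13}. Kociumaka et al.~\cite{KNP23,KNO24} showed
that $z$ and $g_{rl}$ are $O(\delta\log\frac{n\log\sigma}{\delta\log n})$ on an
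alphabet of size $\sigma$, which is optimal in terms of $n$, $\sigma$, and
$\delta$.

Those grammars still use run-length rules. Without them, the best bounds we are
aware of are $g=O(z\log(n/z))$ \cite{Ryt03,CLLPPSS05,Gaw11},
$g=O(\gamma\log^2(n/\gamma))$ \cite{KP18,NOU24}, and
$g=O(\delta\log^2(n/\delta))$ \cite{KNP23}. There were reasons to suspect that
the second logarithm was needed. Some texts have
$g=\Omega(\delta\log^2(n/\delta)/\log\log(n/\delta))$ \cite{KNP23}. Further, each
of the ratios $z/b$ and $g/z$ can be $\Omega(\log n)$; Bille et
al.~\cite{BGJLTZ26} recently showed that the second one can be that large even if
Lempel-Ziv phrases may not overlap their sources.

In this paper we prove that $g=O(\gamma\log(n/\gamma))$. In particular
$g=O(b\log(n/b))$, so the theorem of Navarro et al.\ holds with $g$ in place of
$z$, and the {\em product} of the ratios $z/b$ and $g/z$ is only logarithmic.
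This is a consequence of the finer bound
\begin{equation}\label{eq:main}
 g~=~O\left(\frac{\gamma}{\log(2\gamma/\delta)}\,
        \log\frac{n\log\sigma}{\delta\log n}\right),
\end{equation}
which implies all three upper bounds on $g$ above. It also gives
$g=O(\delta\log^2(n/\delta)/\log\log(n/\delta))$, closing the gap left by
Kociumaka et al.~\cite{KNP23}. The grammar is built in $O(n)$ expected time,
without knowing $\gamma$.

To prove \eqref{eq:main} we start from the run-length grammar of Kociumaka,
Navarro, and Olivares \cite{KNO24}, whose parsing leaves a block untouched while
it is too long for the current round. We observe that a run $B^k$ then waits for
about $\log k$ rounds, which is also the cost of writing it with ordinary rules.
We show that only $O(\gamma)$ distinct runs wait in any one round, and that they
have only $O(\delta)$ distinct bases $B$. The first fact removes the second
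logarithm. The other lets runs share a table of powers, as in the classical
constructions of addition chains \cite{Bra39,Yao76}, and saves the factor
$\log(2\gamma/\delta)$.

We then show that \eqref{eq:main} is tight for all the possible values of $n$,
$\sigma$, $\delta$, and $\gamma$, up to constant factors. For $z$ itself we give
no better upper bound than the known one, and we show that none exists in terms
of $n$, $\sigma$, and $b$: the lower bound of Navarro et al., stated for
$b=O(1)$, extends to $z=\Omega(b\log\frac{n\log\sigma}{b\log n})$ over the whole
range of these parameters.

\section{Basic Concepts}\label{sec:basics}

\begin{table}[t]
\caption{Main notation.}
\label{tab:notation}
\begin{center}
\begin{tabular}{l|l}
Symbol & Meaning \\
\hline
$T$, $n$, $\sigma$ & The text, its length, and its number of distinct symbols \\
$d_k$    & Number of distinct substrings of length $k$ in $T$ \\
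$L(t)$   & The function $\log(2+\frac{n\log\sigma}{t\log n})$ \\
\hline
$\delta$ & Substring complexity, $\max_k d_k/k$ \\
$\gamma$ & Least size of an attractor \\
$b$      & Least number of phrases of a bidirectional scheme \\
$z$      & Number of phrases of the Lempel-Ziv parse \\
$g$, $g_{rl}$ & Least number of rules of a grammar, without and with run-length rules \\
\hline
\end{tabular}
\end{center}
\end{table}

This section defines the measures we compare and the parsing we build on. The
notation is collected in Table~\ref{tab:notation}.

\subsection{Strings}

We write $X[i\dd j]$ for the substring $X[i]\cdots X[j]$ of a string $X$, and
$|X|$ for its length. The {\em text} $T[1\dd n]$ is over the alphabet
$[0\dd\sigma-1]$, where $\sigma\ge2$ and all the symbols occur. No terminator is
assumed. Measures refer to $T$ unless another string is given as an argument.
Logarithms are to base $2$, and inside asymptotic bounds they are taken to be at
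least $1$. All the hidden constants are absolute.

\subsection{Bidirectional Schemes and Lempel-Ziv Parsing $(b,z)$}

A {\em bidirectional scheme} \cite{SS82} cuts $T$ into {\em phrases}. Each phrase
is either one explicit symbol or a copy of another occurrence of the same string,
its {\em source}. Following the copies from any position must lead to an explicit
symbol. The least number of phrases of such a scheme is $b$.

A scheme is {\em left-to-right} if every source starts before its phrase. The
least number of phrases of a left-to-right scheme is $z$, and it is attained by
the greedy Lempel-Ziv parse \cite{LZ76}. The Fibonacci words, $F_1=\tb$,
$F_2=\ta$, and $F_k=F_{k-1}F_{k-2}$, satisfy $b(F_k)\le4$ \cite{NOP21} and
$z(F_k)=\Theta(k)$ \cite{Fic15}.

\subsection{Grammar Compression $(g,g_{rl})$}

A {\em straight-line program (SLP)} is a sequence of rules $A\rightarrow a$ or
$A\rightarrow BC$, where $a$ is a symbol and $B$ and $C$ are defined by earlier
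rules. It generates the expansion of its last nonterminal. We call $g$ the least
number of rules of an SLP generating $T$; this is within a constant factor of the
size of the smallest context-free grammar generating only $T$. If rules
$A\rightarrow B^k$ are also allowed, the least number is $g_{rl}\le g$. It holds
that $z\le g_{rl}+1$ \cite{NOP21}.

It will be convenient to identify nonterminals with their expansions. A set of
nonempty strings is {\em closed} if each member of length at least $2$ is the
concatenation of two members. Then $g$ is the least size of a closed set
containing $T$. A smallest such set has only substrings of $T$, because removing
the other members leaves it closed.

\subsection{Attractors and Substring Complexity $(\gamma,\delta)$}

An {\em attractor} \cite{KP18} is a set of positions of $T$ such that every
nonempty substring of $T$ has an occurrence containing one of them. The least
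size of an attractor is $\gamma$. The {\em substring complexity} is
$\delta=\max_{k\ge1}d_k/k$, where $d_k$ is the number of distinct substrings of
length $k$ in $T$. For real $t>0$ we define
\[ L(t)~=~\log\left(2+\frac{n\log\sigma}{t\log n}\right). \]
We use the following known facts: $\delta\le\gamma$, and $\delta$ can be computed
in $O(n)$ time \cite{CEKNP21}; $\gamma=O(b)$ \cite{KP18}; and
$\gamma=O(\delta L(\delta))$ \cite{KNP23,KNO24}. We also need some elementary
estimates.

\begin{lemma}\label{lem:L}
The following properties hold.
\begin{enumerate}
\item The function $tL(t)$ is increasing, and
$1\le L(t')\le L(t)\le L(t')+\log(t'/t)$ for $t\le t'$.
\item If $\sigma\le t\le n$, then $L(t)=\Theta(\log(2+\frac{n}{t\log_\sigma t}))$
and $\log n=O(tL(t))$.
\item Every text satisfies $\sigma\le\delta$ and $\delta\log_\sigma\delta\le n$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) With $u=\frac{n\log\sigma}{t\log n}$, the derivative of $tL(t)$ has the sign
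of $\ln(2+u)-u/(2+u)>0$. The inequalities are immediate.
(2) If $t\ge\sqrt n$, then $\log t=\Theta(\log n)$ and $\log n=O(t)$. Otherwise,
both $n/(t\log_\sigma n)$ and $n/(t\log_\sigma t)$ lie between $\sqrt n/\log n$
and $n$, so both logarithms are $\Theta(\log n)$.
(3) We have $\sigma=d_1\le\delta$. If $\delta=d_k/k$, then
$\delta\le d_k\le\sigma^k$, and so $\delta\log_\sigma\delta\le\delta k=d_k\le n$.
\end{proof}

Until the end of Section~\ref{sec:upper} we write $L=L(\delta)$ and
$w=\lfloor\log_\sigma\delta\rfloor$. By Lemma~\ref{lem:L},
\begin{equation}\label{eq:w}
 w\ge1,\qquad \sigma^w\le\delta,\qquad \delta w\le n,\qquad
 L=\Theta\left(\log\left(2+\frac{n}{\delta w}\right)\right),\qquad
 \log n=O(\delta L).
\end{equation}

\subsection{Locally Consistent Parsing}\label{sec:lcp}

We use a minor variant of the {\em restricted block compression} of Kociumaka et
al.~\cite{KNO24}, which combines cutting at local minima \cite{MSU97,CEKNP21}
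with the pausing of long blocks used in restricted recompression
\cite{KRRW24,KNP23}. The four lemmas of this subsection are essentially theirs
\cite[Sec.~3]{KNO24}. We prove them in the form we need.

\begin{definition}\label{def:parse}
Let $\ell_s=(4/3)^{\lfloor s/2\rfloor}$ and $S=2\lceil\log_{4/3}n\rceil$. We
build sets of {\em boundaries}
$[0\dd n]=P_0\supseteq P_1\supseteq\cdots\supseteq P_S$. If $p<q$ are consecutive
in $P_s$, then $T[p+1\dd q]$ is an {\em $s$-block}. It is {\em short} if
$q-p\le\ell_s$, and {\em long} otherwise. Every block has a {\em label}, which
for a $0$-block is its symbol. {\em Step $s$} obtains $P_{s+1}$ from $P_s$ as
follows.
\begin{enumerate}
\item If $s$ is even, we remove each boundary that separates two short $s$-blocks
with equal labels.
\item If $s$ is odd, we order the distinct labels of the $s$-blocks uniformly at
random. A short $s$-block is a {\em local minimum} if it has a short neighbor on
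each side and its label is smaller than both of theirs. We remove each boundary
that separates two short $s$-blocks, unless the left one is a local minimum.
\end{enumerate}
A block formed by merging $m\ge2$ $s$-blocks with labels $A_1,\ldots,A_m$ gets
the label $(s;A_1,\ldots,A_m)$, of {\em arity} $m$. This is a {\em run label} if
$s$ is even and a {\em group label} if $s$ is odd. Blocks that are not merged
keep their labels.
\end{definition}

A label $A$ determines the content $\exp(A)$ of its blocks, and we write
$|A|=|\exp(A)|$. Note that, for odd $s$, adjacent short $s$-blocks have different
labels. Indeed, equal labels would mean that either both or neither were formed
at step $s-1$, and in both cases that step would have removed the boundary
between them, since $\ell_{s-1}=\ell_s$.

We extend $T$ on both sides with infinitely many copies of a new symbol $\#$. The
{\em context of radius $r$} of an integer $p$ is the string $T[p-r+1\dd p+r]$.
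Let $\alpha_s=1+2\sum_{t<s}\lfloor\ell_t\rfloor$. Since
$\sum_{t<s}\ell_t\le7\ell_s-6$, we have $\alpha_s\le14\ell_s$. The next three
lemmas hold for every outcome of the random choices.

\begin{lemma}\label{lem:local}
Let $p\le q$ and
$T[p-\alpha_s+1\dd q+\alpha_s]=T[p'-\alpha_s+1\dd q'+\alpha_s]$. Then, for every
$t\le s$, the shift by $p'-p$ maps $P_t\cap[p\dd q]$ onto $P_t\cap[p'\dd q']$,
and it preserves the labels of the $t$-blocks inside $T[p+1\dd q]$.
\end{lemma}
\begin{proof}
The label of a $t$-block is determined by its content and by the offsets of the
elements of $P_0,\ldots,P_t$ inside it. It then suffices to show that the context
of radius $\alpha_t$ of an integer $y$ determines whether $y\in P_t$. We use
induction on $t$. We have $y\in P_0$ iff $T[y\dd y+1]\ne\#\#$. Whether step $t$
removes $y\in P_t$ depends only on short $t$-blocks, at most two to the left of
$y$ and one to its right. It is thus determined by the $t$-blocks inside
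$T[y-2\lfloor\ell_t\rfloor+1\dd y+2\lfloor\ell_t\rfloor]$ and their labels. By
induction, these are determined by the context of $y$ of radius
$\alpha_t+2\lfloor\ell_t\rfloor=\alpha_{t+1}$.
\end{proof}

\begin{lemma}\label{lem:sparse}
A real interval of length $x$ contains at most $4+8x/\ell_s$ elements of $P_s$.
\end{lemma}
\begin{proof}
This is clear for $s=0$, and it passes from an even $s$ to $s+1$ because
$\ell_{s+1}=\ell_s$. Let $s$ be odd, and let the interval contain
$M\le4+8x/\ell_s$ elements of $P_s$. Except for the first and the last, each of
them separates two $s$-blocks lying inside the interval, and it survives only if
one of those is long or the left one is a local minimum. The first case applies
to at most $2x/\ell_s$ boundaries. The second applies to at most $M/2$, since
local minima are not adjacent. Thus at most
$2+2x/\ell_s+M/2\le4+6x/\ell_s=4+8x/\ell_{s+1}$ boundaries survive.
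\end{proof}

\begin{lemma}\label{lem:contexts}
For $m\ge1$, let $K_{s,m}$ be the number of distinct contexts of radius
$\alpha_s+m\lfloor\ell_s\rfloor$ of the elements of $P_s$. Then
$\sum_{s=0}^S K_{s,m}=O(m\delta L)$.
\end{lemma}
\begin{proof}
Let $r=\alpha_s+m\lfloor\ell_s\rfloor$, $e=\lceil\ell_s\rceil$, and $k=2r+e$, so
that $m\ell_s\le k\le32m\ell_s$. Choose one $p\in P_s$ for each distinct context.
To each pair $(p,i)$ with $0\le i<e$, assign the string of length $k$ starting at
position $p-r-i+1$, which contains the context of $p$ at offset $i$.

Consider one of these strings, and fix an occurrence $T[q+1\dd q+k]$ of it. If it
is assigned to $(p,i)$, then $q+r+i$ has the same context as $p$. Hence $i$
determines $p$, and $q+r+i\in P_s$ by Lemma~\ref{lem:local}. By
Lemma~\ref{lem:sparse}, at most $12$ values of $i$ are possible. The extended
text has at most $d_k+2k$ distinct substrings of length $k$, and therefore
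\[ K_{s,m}~\le~12(d_k+2k)/e~=~O(m(1+d_k/k)). \]

For fixed $m$, each range $[2^j,2^{j+1})$ contains the value $k$ of $O(1)$ steps
$s$, and in that range $d_k/k\le\min(\sigma^{2^{j+1}},\delta,n/2^j)$. These
minima add up to at most $2\sigma^w\le2\delta$ over the $j$ with $2^{j+1}\le w$,
and to at most $2\delta$ over the $j$ with $2^j\ge n/\delta$. By \eqref{eq:w},
there are $O(L)$ other values of $j$. The sum is then
$O(m(\log n+\delta L))=O(m\delta L)$.
\end{proof}

By Lemma~\ref{lem:local}, there are at most $K_{s,m}$ distinct sequences of
labels of $m$ consecutive short $s$-blocks: such a sequence is determined by the
context of its left boundary.

\begin{lemma}\label{lem:groups}
The expected sum of the arities of the distinct group labels is $O(\delta L)$.
\end{lemma}
\begin{proof}
Fix an odd $s$ and the choices made before step $s$. If $m$ blocks are merged
into one, then none of the inner ones is a local minimum. As adjacent labels
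differ, their labels first increase and then decrease. Thus the first
$\lceil m/2\rceil$ labels are strictly increasing, or the last $\lceil m/2\rceil$
are strictly decreasing. For a fixed sequence of labels this has probability at
most $2/\lceil m/2\rceil!$. By Lemma~\ref{lem:contexts}, the expected sum is at
most
\[ \sum_{m\ge2}\frac{2m}{\lceil m/2\rceil!}\;
   \mathbb{E}\Big[\sum_s K_{s,m}\Big]
   ~=~O(\delta L)\sum_{m\ge2}\frac{m^2}{\lceil m/2\rceil!}~=~O(\delta L).
   \qedhere \]
\end{proof}

\section{Upper Bounds}\label{sec:upper}

In this section we prove \eqref{eq:main} and derive its consequences. By
Lemma~\ref{lem:groups}, the group labels need only $O(\delta L)$ ordinary rules,
so the problem is the cost of the run labels. We first bound how many of them can
be idle at the same time. This bounds the total number of bits in their
exponents, which we then turn into a bound on the number of rules.

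\begin{definition}
Let $A=(s;B,\ldots,B)$ be a run label of arity $k$. We call $B$ its {\em base}
and $k_A=k$ its {\em exponent}, and we write $s_A=s$. We say that $A$
{\em waits} at step $t$ if $s_A<t\le S$ and $\ell_t<|A|$.
\end{definition}

Long blocks are never merged. Therefore, a block labeled $A$ is a $t$-block for
every $t$ at which $A$ waits, and also for the first $t>s_A$ at which it does
not.

\begin{example}
On $T=\ta^{100}\tb$, step $0$ forms a run label with base $\ta$ and exponent
$100$. Since $(4/3)^{16}<100<(4/3)^{17}$, it waits at steps $1$ to $33$. Those
steps will pay for the rules that generate $\ta^{100}$.
\end{example}

\begin{lemma}\label{lem:wait}
There are $O(\delta L)$ distinct run labels. Further, for each step $t$,
\begin{enumerate}
\item the number of distinct run labels waiting at step $t$ is
$O(\min(\gamma,n/\ell_t))$, and
\item those labels have at most $K_{t,1}$ distinct bases.
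\end{enumerate}
\end{lemma}
\begin{proof}
Since $\ell_S\ge n$, each run label $A$ has a first $t$ with $s_A<t\le S$ at
which it does not wait. It is then the label of a short $t$-block. Thus there are
at most $\sum_t K_{t,1}=O(\delta L)$ run labels.

(1) The waiting labels belong to long $t$-blocks, of which there are at most
$n/\ell_t$. Now let $\Gamma$ be an attractor of size $\gamma$, let $T[p+1\dd q]$
be a $t$-block labeled $A$, and let $X=T[p-\alpha_t+1\dd q+\alpha_t]$. If $X$
contains $\#$, then the block has a position within distance $\alpha_t$ of $1$ or
$n$. Otherwise, $X$ has an occurrence containing some $y\in\Gamma$. By
Lemma~\ref{lem:local}, that occurrence contains a $t$-block labeled $A$, which
has a position within distance $\alpha_t$ of $y$. In both cases, $A$ labels a
$t$-block intersecting $[y-\alpha_t\dd y+\alpha_t]$ for some
$y\in\Gamma\cup\{1,n\}$. Since $\alpha_t\le14\ell_t$, Lemma~\ref{lem:sparse}
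shows that there are $O(1)$ such blocks for each $y$.

(2) Let $A$ wait at step $t$, let $B$ be its base, and let $T[p+1\dd q]$ be a
$t$-block labeled $A$. Consider the $u$-block starting at position $p+1$, for
$u=0,\ldots,t$. Its length does not decrease with $u$. Its label is $B$ for
$u=s_A$, and $A$ for all larger $u$. Since $|B|\le\ell_{s_A}\le\ell_t<|A|$, the
longest of these blocks that fits inside $T[p+1\dd p+\lfloor\ell_t\rfloor]$ has
label $B$. By Lemma~\ref{lem:local}, $B$ is then determined by the context of
radius $\alpha_t+\lfloor\ell_t\rfloor$ of $p\in P_t$.
\end{proof}

We can afford a nonterminal for every string of length at most $w$, so we need
not pay for the lowest bits of the exponents of short bases. For a base $B$, let
$e_B=\max(1,\lfloor w/|B|\rfloor)$, and note that $e_B|B|\ge w/2$. For a run
label $A$ with base $B$, let
\[ \bar k_A=\lfloor k_A/e_B\rfloor \qquad\textrm{and}\qquad
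   \lambda_A=\log(\bar k_A+2). \]
Finally, let $\Lambda_B$ be the maximum of $\lambda_A$ over the run labels $A$
with base $B$.

\begin{lemma}\label{lem:bits}
It holds that $\sum_A\lambda_A=O(\gamma L)$ and $\sum_B\Lambda_B=O(\delta L)$,
where $A$ ranges over the distinct run labels and $B$ over their distinct bases.
\end{lemma}
\begin{proof}
Let $A$ have base $B$. A block labeled $A$ spans $k_A+1$ elements of $P_{s_A}$,
so $k_A\le3+8|A|/\ell_{s_A}$ by Lemma~\ref{lem:sparse}. We also have
$\bar k_A\le|A|/(e_B|B|)\le2|A|/w$. With $\mu=\max(\ell_{s_A},w)$, it follows
that
\[ \bar k_A~\le~3+8|A|/\mu. \]
Let $\tau_A$ be the number of steps $t$ with $\mu<\ell_t<|A|$. The label $A$
waits at all of them. Every power of $4/3$ strictly between $\mu$ and $|A|$ is
some $\ell_t$, so $|A|/\mu\le(4/3)^{\tau_A+1}$. Hence $\lambda_A=O(1+\tau_A)$.

We now count by steps instead of by labels. By part 1 of Lemma~\ref{lem:wait},
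\[ \sum_A\tau_A~=~O\Big(\sum_{t:\,\ell_t>w}\min(\gamma,n/\ell_t)\Big)
   ~=~O(\gamma L), \]
because there are $O(L)$ steps with $w<\ell_t\le n/\delta$, by \eqref{eq:w}, and
the values $n/\ell_t$ of the later steps add up to $O(\delta)$. Similarly, by
part 2 of Lemma~\ref{lem:wait} and by Lemma~\ref{lem:contexts},
\[ \sum_B~\max_{A\textrm{ with base }B}\tau_A~\le~\sum_tK_{t,1}~=~O(\delta L). \]
The remaining $O(1)$ terms, one per label or base, add up to $O(\delta L)$ by
Lemma~\ref{lem:wait}.
\end{proof}

Generating each run by repeated squaring would already give $g=O(\gamma L)$. To
do better when $\gamma$ is much larger than $\delta$, we write the exponents in a
larger radix and share the powers of each base. This device comes from addition
chains \cite{Bra39,Yao76}, whose relation to grammars was pointed out by Charikar
et al.~\cite{CLLPPSS05}.

\begin{theorem}\label{thm:upper}
Every text satisfies
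\[ g~=~O\left(\frac{\gamma\,L(\delta)}{\log(2\gamma/\delta)}\right). \]
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:groups}, we can fix a parsing where the arities of the distinct
group labels add up to $O(\delta L)$. Let $\rho\ge2$ be an integer. We build a
closed set containing $T$. We start with all the strings of lengths $1$ to $w$,
which are at most $2\sigma^w\le2\delta$. We then add the expansions of the labels
in their order of creation, always by concatenating two strings already in the
set.

A group label of arity $m$ takes $m-1$ concatenations, for a total of
$O(\delta L)$.

As soon as the expansion of a base $B$ is present, so is $Y=\exp(B)^{e_B}$,
because either $e_B=1$ or $|Y|\le w$. We then add the {\em table} of $B$, formed
by the strings
\[ Y^{d\rho^i}\qquad\textrm{for }1\le d<\rho\textrm{ and }
   0\le i\le\Lambda_B/\log\rho. \]
Each entry other than $Y$ takes one concatenation, since
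$Y^{(d+1)\rho^i}=Y^{d\rho^i}Y^{\rho^i}$ for $1\le d<\rho$. The table has at most
$2\rho\Lambda_B$ entries.

For a run label $A$ with base $B$, we have
$\exp(A)=Y^{\bar k_A}\exp(B)^{k_A\bmod e_B}$. The second factor is shorter than
$w$, so it is empty or already present. The first is a concatenation of table
entries, one per nonzero digit of $\bar k_A$ in radix $\rho$. Thus $\exp(A)$
takes at most $1+\lambda_A/\log\rho$ concatenations.

Finally, $T$ is the concatenation of the $S$-blocks, which are at most $11$ by
Lemma~\ref{lem:sparse}. By Lemmas~\ref{lem:wait} and~\ref{lem:bits}, the size of
the set is at most
\begin{equation}\label{eq:cost}
 O(\delta L)+2\rho\sum_B\Lambda_B+\frac1{\log\rho}\sum_A\lambda_A
 ~=~O\left(\rho\,\delta L+\frac{\gamma L}{\log\rho}\right).
\end{equation}
Let $x=\gamma/\delta\ge1$, and let $\rho$ be the power of $2$ in
$[2\sqrt x,4\sqrt x)$. Then $\log\rho\ge\frac12\log(2x)$ and
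$\rho\delta\le4\gamma/\sqrt x=O(\gamma/\log(2x))$, which proves the bound.
\end{proof}

\begin{example}
Let $\rho=4$, and let the run labels of some base have $\bar k_A=11$, $14$, and
$27$. The table holds $Y^j$ for $j=1,2,3,4,8,12,16,32,48$. Four more
concatenations give $Y^{11}=Y^8Y^3$, $Y^{14}=Y^{12}Y^2$, and
$Y^{27}=Y^{16}Y^8Y^3$.
\end{example}

We can now answer the question of Navarro et al.~\cite{NOP21}.

\begin{theorem}\label{thm:main}
Every text satisfies $g=O(\gamma L(\gamma))$ and $g=O(bL(b))$. In particular,
$g=O(\gamma\log(n/\gamma))$ and $g=O(b\log(n/b))$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:L},
$L(\delta)\le L(\gamma)+\log(\gamma/\delta)\le L(\gamma)\log(2\gamma/\delta)$, so
Theorem~\ref{thm:upper} gives $g=O(\gamma L(\gamma))$. Since $\gamma=O(b)$, the
same lemma gives $\gamma L(\gamma)=O(bL(b))$. Finally, $L(t)\le\log(2+n/t)$
because $\sigma\le n$.
\end{proof}

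The same bounds follow for every measure that is $O(g)$. This includes the
optimal LZ-End parse \cite[Lem.~2.2]{BGJLTZ26}, and the optimal ordered parses
under extensible orders even when sources may not overlap their phrases
\cite{NOP21}. In terms of $\delta$ alone, we match the lower bound of Kociumaka
et al.~\cite{KNP23}.

\begin{theorem}\label{thm:delta}
Every text satisfies $g=O(\delta L(\delta)^2/\log(2L(\delta)))$. In particular,
$g=O(\delta\log^2(n/\delta)/\log\log(n/\delta))$.
\end{theorem}
\begin{proof}
The bound of Theorem~\ref{thm:upper} is $O(\delta L\cdot x/\log(2x))$, where
$x=\gamma/\delta=O(L)$. On $x\ge1$, the function $x/\log(2x)$ is increasing up to
a constant factor. The second claim follows from $L\le\log(2+n/\delta)$.
\end{proof}

Although computing $\gamma$ is NP-hard \cite{KP18}, the grammar can be built
efficiently on a RAM with words of $\Theta(\log n)$ bits.

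\begin{theorem}\label{thm:time}
An SLP for $T$ within the size bound of Theorem~\ref{thm:upper} can be built from
$T$ in $O(n)$ expected time.
\end{theorem}
\begin{proof}
We first compute $\delta$ and $w$. We represent the $s$-blocks by their lengths
and by consecutive integer names for their labels. Step $s$ takes time linear in
the number of $s$-blocks, using radix sort to name the new labels. That number is
$O(1+n/\ell_s)$ by Lemma~\ref{lem:sparse}, so the parsing takes $O(n)$ time. We
repeat it until the sum of arities is at most twice the bound of
Lemma~\ref{lem:groups}, which takes at most two attempts in expectation.

We then compute $\sum_A\lambda_A$ and $\sum_B\Lambda_B$, rounding each term up,
and choose the power of two $\rho\in[2\dd4n]$ that minimizes the left side of
\eqref{eq:cost}. Up to a constant factor, this is as good as the choice made in
the proof of Theorem~\ref{thm:upper}. Each run label needs $O(1)$ strings of
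length at most $w$, whose nonterminals are found in a trie in $O(w)$ time. This
adds up to $O(w\delta L)=O(n)$, by \eqref{eq:w}. Apart from that, each of the
$O(\gamma L(\gamma))=O(n)$ rules is written in constant time.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

In this section we show that Theorems~\ref{thm:upper} and~\ref{thm:main} are
tight for all the values of their parameters. In both cases we take a hard binary
word, concatenate $m$ copies of it over disjoint alphabets, and encode the result
over $\sigma$ symbols. The use of disjoint alphabets follows Kociumaka et
al.~\cite{KNP23}. The self-synchronizing code is standard; Bille et
al.~\cite{BGJLTZ26} use a similar one.

\begin{definition}\label{def:enc}
Let $2\le\sigma\le m$ be integers, $u=\lceil\log_\sigma(2m)\rceil$, and
$\omega=2u+3$. For $0\le v<2m$ with digits $y_1\cdots y_u$ in radix $\sigma$, the
{\em codeword} of $v$ is
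\[ \enc(v)~=~1\,1\,0\,y_1\,0\,y_2\,0\cdots y_u\,0, \]
of length $\omega$. Let $W$ be a word over $\{\ta,\tb\}$ containing both letters,
with $|W|\ge3$. For $0\le i<m$, let $W^{(i)}$ be $W$ with $\ta$ renamed to $2i$
and $\tb$ to $2i+1$, and let $V=W^{(0)}\cdots W^{(m-1)}$. For
$n\ge\omega m|W|$, the {\em text built from $W$} is
$T=\enc(V)\,0^{\,n-\omega m|W|}$. Its parts $\enc(W^{(i)})$ are called
{\em segments}.
\end{definition}

Note that $\log_\sigma m\le\omega\le9\log_\sigma m$, and that all the $\sigma$
symbols occur in $T$. Two consecutive nonzero symbols appear only at the start of
a codeword. Hence every occurrence of a codeword in $T$ is {\em aligned}, that
is, it encodes a position of $V$.

\begin{lemma}\label{lem:enc}
The text $T$ built from $W$ satisfies
\begin{enumerate}
\item $\delta(T)\ge m/2$ and $\delta(T)=O(m\,\delta(W))$,
\item $\gamma(T)=O(m\,\gamma(W))$,
\item $b(T)=O(m\,b(W))$,
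\item $z(T)\ge m\,z(W)/2$, and
\item $g(T)\ge m\,(g(W)-2)/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Consider the $m\omega$ substrings of length $2\omega$ that start inside the
first codeword of a segment. The first whole codeword in each of them identifies
the segment and the starting offset. Thus $d_{2\omega}\ge m\omega$ and
$\delta(T)\ge m/2$.

A substring of length $k$ inside a given segment is determined by its starting
offset in a codeword and by the letters whose codewords it touches. The number of
those letters is fixed by the offset, and is at most $k/\omega+2$. Any other
substring of length $k$ contains the last position of a segment or equals $0^k$.
Thus $d_k\le m\,\delta(W)(k+2\omega)+mk+1$, which is $O(mk\,\delta(W))$ for
$k\ge\log_\sigma m$. For smaller $k$ we have $d_k\le\sigma^k\le m$.

(2) In each segment, mark the first and last positions of the codewords that
correspond to a smallest attractor of $W$. This covers the substrings of the
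segment that touch at least two codewords: we move the touched letters to an
occurrence containing an attractor position, and the substring contains an end of
every codeword it touches. Mark also the last position of each segment, and
position $n$. This covers the substrings that are not inside a segment.

Finally, mark the first two and last two positions of one occurrence of each
codeword. Consider a substring of $\enc(v)$ that avoids its first two positions.
Either it is $0$, which is a suffix of every codeword, or it ends at some digit
$y_j$ or at the $0$ following it. In the latter case it also occurs in
$\enc(\lfloor v/\sigma^{u-j}\rfloor)$, ending at one of the last two positions.

(3) In each segment, scale a smallest bidirectional scheme of $W$ by $\omega$. It
remains to describe the codewords that replace its explicit symbols. Every value
$v$ has at least one such codeword, and we designate one of them. For $v\ge1$ we
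use five phrases: the explicit symbols $1$ and $1$, a copy of
$0\,y_1\,0\cdots y_{u-1}\,0$ from the end of the designated codeword of
$\lfloor v/\sigma\rfloor$, and the explicit symbols $y_u$ and $0$. There are no
cycles because $\lfloor v/\sigma\rfloor<v$. The codewords
$\enc(0)=110^{2u+1}$ and the final run of zeros take $O(1)$ phrases each, using
overlapping sources.

(4) Take the Lempel-Ziv parse of $T$. By alignment, the whole codewords inside a
phrase encode a substring of $V$ that has an earlier occurrence in $V$. Fewer
than $z(T)$ codewords are not inside a phrase, and we make their letters
explicit. This is a left-to-right scheme for $V$ with at most $2z(T)$ phrases.
The first letter of each $W^{(i)}$ is new, so no phrase crosses from one copy of
$W$ to the next. As the alphabets are disjoint, every source is in the same copy
as its phrase. Thus each copy has at least $z(W)$ phrases.

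(5) For a substring $X$ of $T$, let $\dec(X)$ be the sequence of letters whose
codewords occur whole in $X$; it is a possibly empty substring of $V$. Take a
smallest closed set containing $T$, and fix a decomposition $X=YZ$ of each member
of length at least $2$. Then $\dec(X)=\dec(Y)\,c\,\dec(Z)$, where $c$ is empty or
a letter. The letters of $V$ and the nonempty strings $\dec(X)$ and $\dec(Y)\,c$
then form a closed set $\cC$, by induction on $|X|$. It contains $V$, its members
are substrings of $V$, and at most $2g(T)$ of them have length at least $2$.

Fix now a decomposition $X=YZ$ of each such member of $\cC$. Erase from all the
members the letters that are not in $W^{(i)}$, and consider the nonempty results.
If a result has length at least $2$, then for a shortest $X$ producing it, both
$Y$ and $Z$ contain letters of $W^{(i)}$. Hence the results form a closed set
containing $W^{(i)}$, and there are at least $g(W)-2$ members $X$ with that
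property. Since $X$ is a substring of $V$, the property forces the last letter of
$Y$ to be in $W^{(i)}$, so $X$ has it for only one $i$. Therefore
$m(g(W)-2)\le2g(T)$.
\end{proof}

We call integers $n,\sigma,m$ {\em admissible} if $2\le\sigma\le m$ and
$m\log_\sigma m\le2^{-72}n$; we make no effort to optimize the constant. For
admissible values, Lemma~\ref{lem:L} shows that
\begin{equation}\label{eq:eta}
 \eta=\lfloor\log(n/(\omega m))\rfloor \quad\textrm{satisfies}\quad
 \eta\ge68 \quad\textrm{and}\quad \eta=\Theta(L(m)),
\end{equation}
and we can build a text of length $n$ from any $W$ with $|W|\le2^\eta$. We first
use the Fibonacci words, as Navarro et al.~\cite{NOP21} do for $b=O(1)$.

\begin{theorem}\label{thm:lowz}
For all admissible $n,\sigma,m$, there is a text of length $n$ over $\sigma$
symbols where $\delta$, $\gamma$, and $b$ are $\Theta(m)$, whereas $z$ and $g$
are $\Theta(mL(m))$.
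\end{theorem}
\begin{proof}
Build $T$ from the longest Fibonacci word $W$ of length at most $2^\eta$, which
has $b(W)\le4$ and $z(W)=\Theta(\eta)$. By Lemma~\ref{lem:enc} and
\eqref{eq:eta}, $\delta\ge m/2$, $b=O(m)$, and $z=\Omega(mL(m))$. The rest
follows from $\delta\le\gamma=O(b)$, from $z\le g+1$, and from
Theorem~\ref{thm:main}.
\end{proof}

To obtain every ratio $\gamma/\delta$ we need another family. Kociumaka et
al.~\cite{KNP23} show that $x$ runs of exponentially growing lengths can force
$\Omega(x^2/\log x)$ rules while $\delta=O(1)$. Their words have length
$2^{\Theta(x)}$, so they cover only the case where $\gamma/\delta$ is
logarithmic. We nest such a word inside itself $h$ times, in a way that makes the
grammar pay at every level while the same $O(x)$ attractor positions serve all
the levels.

\begin{lemma}\label{lem:toeplitz}
For all integers $x\ge32$ and $h\ge2$, there is a word $W$ over $\{\ta,\tb\}$, of
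length less than $2^{(x+2)h}$, that contains $\tb\ta^k\tb$ for $x$ distinct
values $k\ge2$ and satisfies
\[ \delta(W)\le12,\qquad \gamma(W)\le2x+11,\qquad
   g(W)-2\ge\frac{(h-1)\,x^2}{64\log x}. \]
\end{lemma}

The proof is given in Appendix~\ref{sec:toeplitz}.

\begin{theorem}\label{thm:lowg}
For all admissible $n,\sigma,m$ and all $1\le y\le L(m)$, there is a text of
length $n$ over $\sigma$ symbols with $\delta=\Theta(m)$, $\gamma=\Theta(my)$,
and
\[ g~=~\Omega\left(\frac{\gamma\,L(\delta)}{\log(2\gamma/\delta)}\right). \]
\end{theorem}
\begin{proof}
Let $x=\max(32,\min(\lfloor y\rfloor,\lfloor\eta/2\rfloor-2))$ and
$h=\lfloor\eta/(x+2)\rfloor$. By \eqref{eq:eta}, we have $x=\Theta(y)$, $h\ge2$,
and $h-1=\Theta(L(m)/x)$. Build $T$ from the word $W$ of
Lemma~\ref{lem:toeplitz}, whose length is less than $2^\eta$. By
Lemma~\ref{lem:enc}, $\delta=\Theta(m)$, $\gamma=O(mx)$, and
\[ g~=~\Omega\left(\frac{m(h-1)x^2}{\log x}\right)
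    ~=~\Omega\left(\frac{my\,L(m)}{\log(2y)}\right). \]
Now consider the encodings of the $x$ substrings $\tb\ta^k\tb$ in each of the $m$
segments. All their occurrences are aligned, so each position of $T$ belongs to
occurrences of at most two of these $mx$ strings. Thus $\gamma\ge mx/2$. The
claim follows because $L(\delta)=\Theta(L(m))$, by Lemma~\ref{lem:L}.
\end{proof}

Up to constant factors, these theorems cover all the parameter values that can
occur. Every text has $\sigma\le\delta$ and $1\le\gamma/\delta=O(L(\delta))$.
Further, if $m\log_\sigma m>2^{-72}n$, then $L(m)=O(1)$. When $\delta$, $\gamma$,
or $b$ is that large, the corresponding upper bound is $O(\gamma)$ or $O(b)$,
which is tight on every text.

\section{Conclusions}

We have shown that run-length rules are not needed to come within a factor
$O(\log(n/b))$ of the smallest bidirectional scheme, nor within
$O(\log(n/\gamma))$ of the smallest attractor. Although grammars can be
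logarithmically larger than the Lempel-Ziv parse, both have the same worst-case
ratio to $b$, namely $\Theta(\log\frac{n\log\sigma}{b\log n})$. More generally,
Theorems~\ref{thm:upper} and~\ref{thm:lowg} determine the worst-case size of the
smallest grammar as a function of $n$, $\sigma$, $\delta$, and $\gamma$.

Some questions remain. Theorem~\ref{thm:upper} implies
$g=O(bL(\delta)/\log(2+b/\delta))$, but we do not know if this is tight for every
ratio $b/\delta$, because the words of Lemma~\ref{lem:toeplitz} might not have
bidirectional schemes of size $O(x)$. Similarly, the grammar of
Theorem~\ref{thm:time} is within a factor $O(L(\delta)/\log(2+g/\delta))$ of the
smallest one. This is $O(\log n/\log\log n)$ when $g\ge\delta\log^\epsilon n$ for
a constant $\epsilon>0$, but our analysis does not improve the logarithmic
approximation ratio when $g=O(\delta)$.

\appendices

\section{Words with Small Attractors and Large Grammars}\label{sec:toeplitz}

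Here we prove Lemma~\ref{lem:toeplitz}. Fix $x\ge32$ and let
$G=x^2/(16\log x)>12$. A {\em seed} is a word
\[ U~=~\tb\,\ta^{k_1}\,\tb\,\ta^{k_2}\,\tb\cdots\ta^{k_x}\,\tb,
   \qquad\textrm{with }2^i\le k_i<2^{i+1}. \]
We write $Q=|U|+1$, so that $2^x<Q<2^{x+2}$. The first lemma adapts the counting
argument of Kociumaka et al.~\cite{KNP23}.

\begin{lemma}\label{lem:seed}
Every seed has $\delta(U)\le4$. There is a seed $U$ such that $g(X)\ge G$ for
every word $X$ over $\{\ta,\tb\}$ of length at most $2^{x+4}$ that contains $U$.
\end{lemma}
\begin{proof}
At most $k+1$ substrings of length $k$ have fewer than two letters $\tb$. Any
other contains some $\tb\ta^{k_i}\tb$ with $2^i\le k_i<k$, so it starts no later
than position $1+\sum_{j<i}(k_j+1)<2^{i+1}<2k$. Thus $d_k(U)\le4k$.

Let $s=\lfloor G\rfloor$. Each rule of an SLP with $s$ rules over $\{\ta,\tb\}$
can be chosen in at most $s^2$ ways. Allowing unused rules, at most
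$s^{2s}\le2^{x^2/4}$ words have $g\le s$. Those of length at most $2^{x+4}$ have
at most $2^{x^2/4+2x+8}$ substrings in total. This is less than the number of
seeds, $2^{x(x+1)/2}$.
\end{proof}

We fix that seed, and apply to it the classical Toeplitz construction
\cite{JK69}.

\begin{definition}
For $h\ge1$, the word $W_h[1\dd Q^h-1]$ is given by $W_h[p]=U[e]$, where $e$ is
the least significant nonzero digit of $p$ in radix $Q$. For $0\le j<h$, the
{\em $j$-trace} of an interval $I\subseteq[1\dd Q^h-1]$ is the sequence of
letters of $W_h$ at the multiples of $Q^j$ in $I$.
\end{definition}

\begin{example}
With the toy seed $U=\mathtt{baab}$ we have $Q=5$, $W_1=U$, and
$W_2=U\,\tb\,U\,\ta\,U\,\ta\,U\,\tb\,U$. The $1$-trace of the whole $W_2$ is
again $U$.
\end{example}

We will use three immediate properties.
\begin{enumerate}
\item[(a)] It holds that $W_h[Q^jp]=W_{h-j}[p]$, so $j$-traces are substrings of
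$W_{h-j}$.
\item[(b)] If $Q^j$ does not divide $p$, then $W_h[p]$ depends only on
$p\bmod Q^j$. Thus the content of an interval is determined by its length, its
start modulo $Q^j$, and its $j$-trace.
\item[(c)] The word $W_h$ consists of copies of $U$ separated by single letters,
which are at the multiples of $Q$. Thus an interval with no multiple of $Q$
spells a substring of $U$. An interval with exactly one spells a substring of
$UcU$ covering the middle letter $c\in\{\ta,\tb\}$.
\end{enumerate}

\begin{lemma}\label{lem:Wdelta}
It holds that $\delta(W_h)\le12$.
\end{lemma}
\begin{proof}
Let $Q^j\le k<Q^{j+1}$, with $j<h$. Once we fix the start of an interval of
length $k$ modulo $Q^j$, its $j$-trace has a fixed length $r$, with
$1\le r\le\lceil k/Q^j\rceil\le\min(Q,2k/Q^j)$. By (a), (c), and
Lemma~\ref{lem:seed}, there are at most $4r+2r$ possible traces. By (b),
$d_k(W_h)\le Q^j\cdot6\cdot2k/Q^j=12k$.
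\end{proof}

\begin{lemma}\label{lem:Wgamma}
For $h\ge2$, it holds that $\gamma(W_h)\le2x+11$.
\end{lemma}
\begin{proof}
Let $E\subseteq[1\dd Q-2]$ contain the $2x$ positions $e$ where $U[e]=\tb$ or
$U[e+1]=\tb$, and the first position of the longest run, $\ta^{k_x}$. Every
substring of $U$ of length at least $2$ has an occurrence containing both $e$ and
$e+1$, for some $e\in E$.

We write positions of $W_h$ with $h$ digits in radix $Q$, allowing leading zeros.
Let $\Gamma$ contain the positions $1$ and $2$, the positions whose digits are
all equal to some $e\in E$, and the eight positions whose digits alternate, in
either phase, between the two values of one of the pairs
\[ (1,0),\quad(2,0),\quad(0,Q-1),\quad(1,Q-1). \]
Then $|\Gamma|\le2x+11$. We show that $\Gamma$ is an attractor.

Positions $1$ and $2$ cover the single letters. Given an interval $I$ with at
least two positions, take the largest $j$ such that $I$ contains two multiples of
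$Q^j$, and let $C$ be its $j$-trace. Then $|C|\ge2$, and $C$ occupies an interval
of $W_{h-j}$ with at most one multiple of $Q$.

It suffices to find $y\in\Gamma$ such that some occurrence of $C$ in $W_{h-j}$
contains both $p=\lfloor y/Q^j\rfloor$ and $p+1$. Indeed, let us shift $I$ by the
multiple of $Q^j$ that moves its trace to that occurrence, say
$W_{h-j}[p_1\dd p_2]$. The shifted interval lies strictly between $Q^j(p_1-1)$
and $Q^j(p_2+1)$, so it is inside $W_h$. It has the same content as $I$, by (b).
It contains $y$, because $Q^jp\le y<Q^j(p+1)$. We consider the two cases of (c).
\begin{enumerate}
\item The interval of $C$ has no multiple of $Q$. Then $C$ has an occurrence in
$U$ containing $e$ and $e+1$, for some $e\in E$. Take the $y$ whose digits are
all $e$. Then $p$ is position $e$ of a copy of $U$ in $W_{h-j}$, as required.
\item The interval of $C$ has one multiple of $Q$, and so $j+1<h$. Then $C$
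occurs in $UcU$ covering the middle letter and one of its neighbors. Let
$e\in\{1,2\}$ be such that $U[e]=c$. Every position of $W_{h-j}$ whose last two
digits are $(e,0)$ is the middle of an occurrence of $UcU$. If $C$ covers the
right neighbor, take $y\in\Gamma$ so that the last two digits of $p$ are $(e,0)$.
Otherwise take it so that they are $(e-1,Q-1)$, and then those of $p+1$ are
$(e,0)$. \qedhere
\end{enumerate}
\end{proof}

To bound $g(W_h)$ from below, we first show that the trace of a long substring
does not depend on the occurrence we choose.

\begin{lemma}\label{lem:sync}
Any two occurrences in $W_h$ of a string of length at least $2Q^j$ start at
positions congruent modulo $Q^j$.
\end{lemma}
\begin{proof}
We claim that $W_h[p-1]=W_h[p+1]=\tb$ iff $Q$ divides $p$. If it does, those are
the last and first letters of $U$. If $p\equiv\pm1\pmod Q$, one of them is
$U[2]=\ta$ or $U[Q-2]=\ta$. In the other cases both are in the same copy of $U$,
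where the letters $\tb$ are at distance at least $3$.

We now use induction on $j$, for all $h$ at once. The case $j=0$ is trivial. For
$j\ge1$, each occurrence has a multiple of $Q$ in its interior. By the claim, the
distance between the occurrences is then $Qd$ for an integer $d$. Their
$1$-traces are thus equal, have length at least $2Q^{j-1}$, and occur at distance
$d$ in $W_{h-1}$. By induction, $Q^{j-1}$ divides $d$.
\end{proof}

\begin{lemma}\label{lem:Wg}
For $h\ge2$, it holds that $g(W_h)-2\ge(h-1)G/4$.
\end{lemma}
\begin{proof}
Let $\cC$ be a smallest closed set containing $W_h$. For $0\le j\le h-2$, let
$\cC_j$ consist of its members $X$ with $2Q^j\le|X|<4Q^{j+1}$. By
Lemma~\ref{lem:sync}, all the occurrences of such an $X$ have the same $j$-trace,
which we call $\pi(X)$.

The strings $\pi(X)$ for $X\in\cC_j$, together with the six words of length $1$
or $2$, form a closed set. To see this, let $X=YZ$ with $Y,Z\in\cC$, and fix an
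occurrence of $X$. Then $\pi(X)$ is the concatenation of the traces of its two
parts. Each part either is in $\cC_j$, or is shorter than $2Q^j$ and has a trace
of length at most $2$. If both traces are nonempty we are done. Otherwise
$\pi(X)$ equals one of them, and we conclude by induction on $|X|$.

Starting from $W_h$, and repeatedly moving to the longer part of a decomposition,
we reach a member $X$ with $2Q^{j+1}\le|X|<4Q^{j+1}$. Then $\pi(X)$ is a
substring of $W_{h-j}$ of length between $2Q$ and $4Q<2^{x+4}$, so it contains
$U$ by (c). Lemma~\ref{lem:seed} gives $|\cC_j|+6\ge g(\pi(X))\ge G$, and thus
$|\cC_j|\ge G/2$.

Since $4Q^{j+1}\le2Q^{j+2}$, each member of $\cC$ is in at most two of the $h-1$
sets $\cC_j$, and the two single letters are in none. Therefore
$|\cC|-2\ge(h-1)G/4$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:toeplitz}]
Take $W=W_h$. Its length is $Q^h-1<2^{(x+2)h}$, and it contains $U$, hence the
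$x$ distinct strings $\tb\ta^{k_i}\tb$. The three bounds are
Lemmas~\ref{lem:Wdelta}, \ref{lem:Wgamma}, and~\ref{lem:Wg}.
\end{proof}

\end{document}
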